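# On the growth times of relativistic r-modes: buoyancy and the polar coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the slow-rotation limit of the growth times of the $l=m$ r-modes of stably stratified relativistic stars. We keep the metric perturbation and the coupling to polar motion, and we do not assume weak frame dragging. For the soft models in which the purely axial equations have no r-mode, the instability survives, but with a different power of the rotation period $P$. The shortest growth time is proportional to $P^{2l+3}$, instead of the Newtonian $P^{2l+2}$. It belongs to a high overtone, and we give its coefficient in terms of Kojima's equation and one integral. The nodeless mode has a growth time proportional to $P^{2l+3+n}$, where $n$ is the polytropic index at the surface. The growth rates obey a sum rule that is independent of the stratification and reduces to the Newtonian formula. The results are obtained by matched asymptotic expansions.

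## 1 Introduction

Gravitational radiation drives the r-modes of a rotating star unstable (Andersson 1998; Friedman & Morsink 1998). In Newtonian theory the $l=m$ mode has a growth time proportional to $P^{2l+2}$ (Lindblom, Owen & Morsink 1998). For barotropic stars, fully relativistic growth times are now known even at rapid rotation (Gao & Shibata 2026; Thakur & Lim 2026).

Stratified stars are harder, because frame dragging spreads the r-mode frequency into a continuous band (Kojima 1998; Beyer & Kokkotas 1999). Stiff models have a discrete mode outside the band (Lockitch, Andersson & Friedman 2001), but soft ones do not (Yoshida 2001; Ruoff & Kokkotas 2001, hereafter RK1). Ruoff & Kokkotas (2002, hereafter RK2) found numerically that radiation reaction does not restore the mode in the axial equations; see also Yoshida & Futamase (2001). They suggested that modes restored by higher-order terms might grow much more slowly than Newtonian ones.

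The higher-order terms contain additional radial derivatives (Kojima & Hosonuma 2000). Lockitch, Andersson & Watts (2004) argued that these produce a boundary layer, and identified the r-mode with a particular singular solution, the "zero-step" solution. In the Cowling approximation, discrete modes were found by Yoshida & Lee (2002). Kraav, Gusakov & Kantor (2022, 2024), whose work is closest to ours, showed that these modes are non-analytic in the angular velocity $\Omega$. They also showed that the fundamental mode retreats to the surface and is driven less strongly than in Newtonian theory. They neglected the metric perturbation and treated the frame dragging as weak.

In this paper we remove both approximations and obtain the growth rates across the band. The metric perturbation matters at leading order, since it is as large an effect as the frame dragging that creates the band. Our main results are Eqs. (22) and (25), which answer the question raised by RK2.

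The proposition in Section 2.2 is proved rigorously. The passage from the Einstein–Euler equations to the dispersion relation is a formal asymptotic expansion, as in the Newtonian theory (Provost, Berthomieu & Rocca 1981). We give the orders of the neglected terms but do not prove remainder bounds. As in that theory, we exclude accidental resonances with other wave families, such as high-order g-modes.

## 2 Mathematical formulation

### 2.1 Equations and ordering

We let $\Omega\to0$ along a sequence of uniformly rotating stars. The limiting star has radius $R$ and metric functions $g_{tt}=-e^{2\nu}$, $g_{rr}=e^{2\lambda}$. With $c_e^2=dp/d\epsilon$ and $c_s^2=\Gamma_1p/(p+\epsilon)$, define

$$
\mathcal S=c_e^{-2}-c_s^{-2},\qquad N^2=e^{2\nu-2\lambda}\nu'^2\mathcal S .\tag{1}
$$

We assume a smooth interior with $\mathcal S>0$. Near the surface the star is a polytrope of index $n>0$, and $\Gamma_1$ tends to a constant larger than $1+1/n$.

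In corotating coordinates we write the full metric as

$$
ds^2=-e^{2\nu}(dt-A_idx^i)^2+\gamma_{ij}dx^idx^j .
$$

Put $D_i=\partial_i+A_i\partial_t$ and $F_{ij}=D_iA_j-D_jA_i$. To first order in the displacement $\xi^i$, the four-velocity is $e^{-\nu}(\partial_t+\dot\xi^iD_i)$. Its acceleration along $D_j$ is

$$
D_j\nu+\dot A_j+\dot\xi^iF_{ij}+e^{-2\nu}\gamma_{jk}\ddot\xi^k .
$$

With $\chi=\delta p/(p+\epsilon)$ and $\Delta p=c_s^2\Delta\epsilon$, the linearized Euler and continuity equations become

$$
e^{-2\nu}\gamma_{jk}\ddot\xi^k+\dot\xi^iF_{ij}+\delta\dot A_j+D_j(\chi+\delta\nu)+\mathcal S\,(\xi^i\partial_i\nu-\chi)\,\partial_j\nu=0,\tag{2}
$$

$$
c_s^{-2}(\chi-\xi^i\partial_i\nu)+\gamma^{-1/2}D_i(\gamma^{1/2}\xi^i)+\tfrac12\gamma^{ij}\delta\gamma_{ij}=0 .\tag{3}
$$

These hold to all orders in $\Omega$.

We let $r$ label the isobars, so that $\nu=\nu(r)$ in the fluid. Then $\gamma_{ij}$ is spherical up to $O(\Omega^2)$, and $A_\phi=e^{-2\nu}r^2\varpi\sin^2\theta+O(\Omega^3)$. Here $\varpi=\Omega-\omega=\Omega\hat\varpi$, where $\omega$ is the frame dragging.

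Perturbations vary as $e^{i(\kappa t+l\phi)}$, with $l=m\ge2$. In the inertial frame their time dependence is $e^{-i\sigma t}$, where

$$
\sigma=l\Omega-\kappa,\qquad \kappa=\frac{2\alpha\Omega}{l+1}.\tag{4}
$$

The growth rate is $1/\tau=\operatorname{Im}\sigma$.

Let $\nabla$ be the gradient on the unit sphere, $J=\hat r\times$, and $\mathbf u_0=J\nabla Y_{ll}$. We write $\mathbf u$ for the angular part of $\dot\xi$, and $h_0=-r^2y(r)$ for the axial metric function. At leading order the angular part of (2) is

$$
M_q\mathbf u=\nabla\Theta+y\,\mathbf u_0,\qquad M_q=1-iq\cos\theta\,J,\qquad q=(l+1)\frac{\hat\varpi}{\alpha},\tag{5}
$$

with $\Theta=ie^{2\nu}(\chi+\delta\nu)/(\kappa r^2)$. Direct substitution gives

$$
M_{l+1}\mathbf u_0=\nabla\Theta_0,\qquad \Theta_0=il\cos\theta\,Y_{ll},\qquad 
c_l\equiv\frac{\|\mathbf u_0\|^2}{\|\Theta_0\|^2}=\frac{(l+1)(2l+3)}{l}.
$$

The operator $M_{l+1}$ is Hermitian, and $M_q=(\hat\varpi/\alpha)M_{l+1}+1-\hat\varpi/\alpha$. Projecting (5) on $\mathbf u_0$ therefore yields

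$$
\Big(1-\frac{\hat\varpi}{\alpha}\Big)\langle\mathbf u_0,\mathbf u\rangle-\frac{\hat\varpi}{\alpha}\langle\Theta_0,\nabla\cdot\mathbf u\rangle=y\,\|\mathbf u_0\|^2 .\tag{6}
$$

Consider a part of the solution with $|\mathbf u|\sim V$ and radial scale $d$, in units $R=1$. Equation (5) gives $\chi+\delta\nu=O(\Omega V)$. The radial part of (2) then gives $\xi^r,\delta\epsilon=O(\Omega V/d)$.

The near-zone field equations are elliptic in harmonic gauge. The metric perturbations on the scale $d$ are therefore $\delta\nu,\delta\gamma=O(\Omega Vd)$ and $\delta A=O(Vd^2)$. For small $d$ the leading part of $\delta\epsilon$ is a radial derivative, so it does not raise the order of the smooth polar metric.

With the normalization $y=O(1)$, the solution below the surface layer has three parts:

| Part | $d$ | $V$ |
|---|---|---|
| bulk | $1$ | $1$ |
| critical layer | $\Omega^{2/3}$ | $\Omega^{-2/3}$ |
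| short wave | $\Omega$ | $\Omega^{-1/2}$ |

For the last two parts, the terms of (2) and (3) compare as follows:

| Equation | Terms kept | Largest terms dropped |
|---|---|---|
| radial Euler | pressure gradient, buoyancy: $\Omega V/d$ | Coriolis force, $\delta\nu'$, $\mathcal S\chi$: $\Omega V$ |
| continuity | $\partial_r\xi^r$, angular divergence: $\Omega V/d^2$ | compressibility, background gradients: $\Omega V/d$ |
| angular Euler | $\Omega V$, cancelling to $\Omega Vd$ in the layer | Coriolis force of the radial motion: $\Omega^3V/d$ |

Each relative error is $O(d)$. Radial inertia and the centrifugal deformation are smaller still. What remains of the first two equations is $\chi'=-\mathcal S\nu'^2\xi^r$ and $\nabla\cdot\mathbf u=-i\kappa\,\partial_r\xi^r$. Together these give

$$
\nabla\cdot\mathbf u=b^2\,\partial_r^2\Theta,\qquad b=\frac{\kappa re^{-\lambda}}{N}=O(\Omega).\tag{7}
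$$

### 2.2 The bulk

In the bulk, (3) gives $\nabla\cdot\mathbf u=O(\Omega^2)$. The flow is axial, $\mathbf u=v(r)\mathbf u_0$, and (6) becomes

$$
(\alpha-\hat\varpi)v=\alpha y .\tag{8}
$$

Define

$$
f=r^4e^{-\nu-\lambda},\qquad Q=(l-1)(l+2)r^2e^{\lambda-\nu},\qquad W=16\pi r^4(p+\epsilon)e^{\lambda-\nu}.
$$

The axial momentum constraint (RK1, Eq. 32) and Hartle's (1967) equation then read

$$
(fy')'-Qy=-W(v-y),\qquad (f\hat\varpi')'=W\hat\varpi .\tag{9}
$$

Thus $\hat\varpi$ increases strictly from its central value $\hat\varpi_c$ to its surface value $\hat\varpi_s$. Eliminating $v$ gives Kojima's equation,

$$
(fy')'-Qy+\frac{W\hat\varpi}{\alpha-\hat\varpi}\,y=0 .\tag{10}
$$

For $\alpha$ in the band $(\hat\varpi_c,\hat\varpi_s)$, define $r_0$ by $\hat\varpi(r_0)=\alpha$. Let $y_L$ be the regular solution on $r<r_0$, and $y_R$ the decaying solution on $r>r_0$. Both have finite limits at $r_0$, and neither limit vanishes.

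For $y_R$ this holds because $(fy')'/y>0$ on $r>r_0$, as noted in RK1. For $y_L$, put $w=\alpha-\hat\varpi$. Equations (9) and (10) give an identity familiar from Rayleigh's equation for shear flows,

$$
\big[f(wy'-w'y)\big]'=Qwy .\tag{11}
$$

Hence $y_L/w$ increases from the centre as long as $w>0$, and

$$
(f\hat\varpi'y_L)(r_0)=\int_0^{r_0}Qwy_L\,dr>0 .
$$

We may therefore normalize $y_L(r_0)=y_R(r_0)=1$, and define three real functions of $\alpha$:

$$
\begin{aligned}
\beta&=\pi W\hat\varpi/\hat\varpi'\quad\text{at }r_0,\\
a&=(2l+1)\lim_{r\to\infty}r^{l+2}y_R,\\
\mathcal D&=\lim_{\eta\downarrow0}\big[(fy_L')(r_0-\eta)-(fy_R')(r_0+\eta)\big].
\end{aligned}\tag{12}
$$

The last limit exists because both terms have the same singular part, $(\beta/\pi)\ln\eta$. The zero-step solutions are the zeros of $\mathcal D$.

For $\alpha\ge\hat\varpi_s$ we use the same definitions with $r_0=R$ and $\beta=0$. We write $\mathcal D_s=\mathcal D(\hat\varpi_s)$ and exclude the marginal case $\mathcal D_s=0$. Finally, let $g$ be the regular solution of $(fg')'=Qg$ with $g\sim r^{l-1}$ at infinity.

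**Proposition.**

(i) *If $\mathcal D_s<0$, Eq. (10) has exactly one eigenvalue $\alpha_*$ outside the band, and $\hat\varpi_s<\alpha_*<1$. If $\mathcal D_s>0$, it has none.*

(ii) *Put $Z=a^2/\mathcal D'$ at $\alpha_*$ in the first case, and $Z=0$ in the second. Then*

$$
\rho(\alpha)=\frac1\pi\frac{a^2\beta}{\mathcal D^2+\beta^2}\tag{13}
$$

*satisfies*

$$
Z+\int_{\hat\varpi_c}^{\hat\varpi_s}\rho\,d\alpha=S\equiv\int_0^RW\hat\varpi g^2dr .\tag{14}
$$

(iii) *The function $\rho$ is positive and continuous in the band and tends to zero at both ends. At the upper end $\rho\propto(\hat\varpi_s-\alpha)^n$.*

*Proof.* Let $G$ be the positive inverse of $y\mapsto-(fy')'+Qy$ on $(0,\infty)$. With $s=v-y$, Eqs. (8) and (9) become

$$
Hs\equiv\hat\varpi\,(s+GWs)=\alpha s .
$$

Since $W/Q$ is bounded, $H$ is bounded and self-adjoint in $L^2((0,R),W\,dr/\hat\varpi)$. Also $\langle s,Hs\rangle>\hat\varpi_c\|s\|^2$ for $s\ne0$, so there is no eigenvalue $\alpha\le\hat\varpi_c$.

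For $\alpha>\hat\varpi_s$, Eq. (11) shows that $y_L$ has no zero in $(0,R]$. Thus $\mathcal D$ is smooth there, and its zeros form the spectrum above the band. Differentiating (10) with respect to $\alpha$ gives

$$
\mathcal D'=\int_0^R\frac{W\hat\varpi y_L^2}{w^2}\,dr>0 .
$$

At $\alpha=1$ we have $w>0$ for all $r$. Integrating (11) from $0$ and from $\infty$ gives $y_L'>w'/w>y_R'$ at $R$, so $\mathcal D(1)>0$. This proves (i).

Let $\mu$ be the spectral measure of $H$ for the vector $\hat\varpi g$. Its total mass is $S$. The eigenfunction $s=\hat\varpi y_L/w$ has $\|s\|^2=\mathcal D'$ and $\langle\hat\varpi g,s\rangle=\int Wgs\,dr=a$, so it carries the mass $Z$. There is no atom at $\hat\varpi_s$, because $\mathcal D_s\ne0$.

For $\operatorname{Im}\alpha>0$, put $s=(\alpha-H)^{-1}\hat\varpi g$ and $Y=g+GWs$. Then $Y$ is the regular solution of (10) with $Y\sim r^{l-1}$ at infinity, and

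$$
-\operatorname{Im}\int\frac{d\mu(x)}{\alpha-x}=\int_0^RW\hat\varpi\,|Y|^2\,\frac{\operatorname{Im}\alpha}{|\alpha-\hat\varpi|^2}\,dr .\tag{15}
$$

To pass to the real axis, let $I$ be a primitive of $W\hat\varpi/w$, and write (10) as a first-order system for $y$ and $fy'+Iy$. Its coefficients contain only $I$ and $I^2$. These converge locally in $L^1$ as $\alpha$ approaches any point of $(\hat\varpi_c,\hat\varpi_s]$, since $I$ is at worst logarithmic. The solutions therefore converge locally uniformly.

In the limit, $fY'$ jumps by $i\beta Y$ at $r_0$. Evaluating the constant $f(y_RY'-y_R'Y)$ at $r_0$ and at infinity gives

$$
Y(r_0)=\frac{a}{\mathcal D+i\beta}.
$$

The denominator is non-zero, so the normalization of $Y$ survives the limit. The right-hand side of (15) tends locally uniformly to $\beta|Y(r_0)|^2$. Stieltjes inversion then gives $d\mu=\rho\,d\alpha$ in the band, which proves (ii).

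The same argument gives the continuity of $\rho$. It also gives the behaviour at $\hat\varpi_s$, where $\beta\propto(R-r_0)^n$. At the centre $\beta\propto r_0^3$, while comparison of $y_R$ with the decaying solution of $(fy')'=Qy$ gives $a=O(r_0^{l+2})$. Hence $\rho\le a^2/(\pi\beta)=O(r_0^{2l+1})$. ∎

### 2.3 The short wave

For a wave of radial wavenumber $k=O(1/\Omega)$, the metric term in (5) is negligible. Equations (5) and (7) reduce to Laplace's tidal equations (cf. Maniopoulou & Andersson 2004),

$$
M_q\mathbf u=\nabla\Theta,\qquad\nabla\cdot\mathbf u=-\Lambda(q)\,\Theta,\qquad k^2=\Lambda/b^2 .\tag{16}
$$

We need the branch that passes through $(\mathbf u_0,\Theta_0)$ with $\Lambda=0$ at $q=l+1$. This is the mixed Rossby–gravity branch, which continues smoothly to all larger $q$ (Longuet-Higgins 1968).

Differentiate (16) with respect to $q$ and project on $\mathbf u$. Using $q\,\partial_qM_q=M_q-1$ and $\langle\mathbf u,M_q\mathbf u\rangle=\Lambda\|\Theta\|^2$, we find

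$$
\frac{d(q\Lambda)}{dq}=\frac{\|\mathbf u\|^2}{\|\Theta\|^2}>0 .\tag{17}
$$

Thus $\Lambda>0$ for $q>l+1$, and the wave propagates on the whole interval $r_0<r<R$. Near $r_0$ we have $\Lambda\simeq c_l(\hat\varpi/\alpha-1)$. The total phase and the round-trip time are

$$
\Phi=\int_{r_0}^R\frac{e^\lambda N\sqrt\Lambda}{\kappa r}\,dr,\qquad
T=2\frac{d\Phi}{d\sigma}=\int_{r_0}^R\frac{e^\lambda N}{\kappa^2r}\,\frac{2\Lambda+q\,d\Lambda/dq}{\sqrt\Lambda}\,dr .\tag{18}
$$

By (17), $T>0$. At fixed $\alpha$ we have $\Phi\propto\Omega^{-1}$ and $T\propto\Omega^{-2}$.

At depth $z=R-r=O(\Omega^2)$, the terms of (2) and (3) that contain $\mathcal S$ and $c_s^{-2}$ must be restored. With $n_*=n-(n+1)/\Gamma_1$, we have $\mathcal S\nu'\simeq n_*/z$ and $\nu'/c_s^2\simeq(n-n_*)/z$. For $X=\nu'\xi^r-\chi$, the two equations become

$$
\chi_z=\frac{n_*X}{z},\qquad \frac{\nu'}{i\kappa}\nabla\cdot\mathbf u=X_z+\frac{nX}{z}.
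$$

Equation (7) is therefore replaced by

$$
\nabla\cdot\mathbf u=b^2\Big(\Theta_{zz}+\frac{n+1}{z}\Theta_z\Big),\qquad b^2\propto z .\tag{19}
$$

Since $q$ is constant across this layer, the variables separate and the wave stays on its branch. The solution with $\Delta p=0$ at the surface is $z^{-n/2}J_n(\int_r^Rk\,dr)$. At greater depth the wave is thus proportional to

$$
\cos\Big(\int_r^Rk\,dr-\frac{n\pi}2-\frac\pi4\Big).
$$

The $O(d)$ terms dropped in Section 2.1 have real coefficients and one radial derivative fewer than the leading terms. They affect the amplitude of the wave but not its phase at this order. In any case, a smooth $O(1)$ addition to the phase would not change the growth rates (22).

### 2.4 The critical layer

The bulk flow launches the short wave at $r_0$. The mechanism is the same as at a Lindblad resonance in a disc (Goldreich & Tremaine 1979).

Near $r_0$ we have $(\mathbf u,\Theta)\simeq v(r)(\mathbf u_0,\Theta_0)$ and $y\simeq y_0=y(r_0)$. Equations (6) and (7) give

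$$
\frac{b^2}{c_l}v''+\frac{\hat\varpi'}{\alpha}(r-r_0)\,v=-y_0 .
$$

An equation of this type without the source arises in the Cowling approximation (Kraav et al. 2022).

Put $x=(r-r_0)/d$, with $d^3=\alpha b^2/(c_l\hat\varpi')$. The solutions that remain bounded towards the centre are

$$
v=\frac{\pi\alpha y_0}{\hat\varpi'd}\big[\mathrm{Gi}(-x)+B\,\mathrm{Ai}(-x)\big],
$$

where $B$ is a constant. Here $\mathrm{Gi}$ is Scorer's function, which satisfies $\mathrm{Gi}''(t)-t\,\mathrm{Gi}(t)=-1/\pi$ (Olver 1974).

On both sides of the layer the non-oscillating part of the bracket is $-1/(\pi x)$, which matches (8). For $x\to+\infty$ its oscillating part is

$$
\pi^{-1/2}x^{-1/4}\Big[\cos\Big(\zeta+\frac\pi4\Big)+B\sin\Big(\zeta+\frac\pi4\Big)\Big],\qquad\zeta=\tfrac23x^{3/2}\simeq\int_{r_0}^rk\,dr .
$$

These expressions confirm the amplitudes assumed in Section 2.1. Matching to the wave reflected from the surface requires

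$$
B=\tan\Psi,\qquad \Psi=\Phi-\frac{n\pi}{2}.
$$

We now integrate the constraint (9) over an interval symmetric about $r_0$. Over a large symmetric interval, the integral of $\mathrm{Ai}$ tends to $1$ and that of $\mathrm{Gi}$ tends to $0$. Hence $fy'$ jumps by $-\beta By_0$. Without radiation, the mode condition is therefore $\mathcal D=\beta\tan\Psi$.

### 2.5 The radiation reaction

Far from the star, the outgoing axial wave has $h_1\propto r^2h_l^{(1)}(\sigma r)$, where $h_l^{(1)}$ is the spherical Hankel function, and $\partial_th_0=\partial_rh_1$. For $R\ll r\ll1/\sigma$ its leading real and imaginary parts give

$$
y\propto\frac{r^{-l-2}}{2l+1}-iC_l\,\sigma^{2l+1}r^{l-1},\qquad C_l=\frac{l+2}{(l-1)[(2l+1)!!]^2}.\tag{20}
$$

A near-zone condition of this kind was used by Yoshida & Futamase (2001). The other multipoles allowed by the equatorial symmetry begin with the mass moment $l+1$ and the current moment $l+2$. Their fluxes carry at least two more powers of $\sigma$.

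Because the Wronskian is constant, (20) changes $fy_R'/y_R$ at $r_0$ by $-ia^2C_l\sigma^{2l+1}$. The dispersion relation is therefore

$$
\mathcal D+ia^2C_l\,\sigma^{2l+1}=\beta\tan\Psi .\tag{21}
$$

The neglected corrections to (21) are larger than its imaginary term. However, the background is invariant under $(t,\phi)\to(-t,-\phi)$, and only the outgoing condition breaks this symmetry. The corrections that do not involve this condition are consequently real for real $\sigma$. They change $\operatorname{Im}\sigma$ only by a relative amount that vanishes with $\Omega$.

## 3 Analytical results

Inside the band, (21) can be written as

$$
\Phi-\frac{n\pi}2-\arctan\frac{\mathcal D+ia^2C_l\sigma^{2l+1}}{\beta}=j\pi ,
$$

with $j$ an integer. As $\Omega\to0$, the derivative of $\Phi$ dominates that of the arctangent. There is then one mode for each $j$, and neighbouring frequencies differ by $2\pi/T$.

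The imaginary part of this equation is

$$
\frac T2\operatorname{Im}\sigma=C_l\sigma^{2l+1}\frac{a^2\beta}{\mathcal D^2+\beta^2}.
$$

Using (13), we obtain on every closed interval inside the band

$$
\boxed{\ \frac1\tau\simeq2\pi C_l\,\sigma^{2l+1}\,\frac{\rho(\alpha)}{T(\alpha)}\ \propto\ \Omega^{2l+3}.\ }\tag{22}
$$

All these modes are unstable.

### 3.1 Stiff models

If $\mathcal D_s<0$, there is in addition the mode $\alpha_*$, which has no critical layer. Setting $\beta=0$ in (21) gives

$$
\frac1{\tau_*}\simeq\frac{2\Omega}{l+1}\,C_l\,\sigma_*^{2l+1}Z .\tag{23}
$$

This is the mode with $\tau\propto P^{2l+2}$ computed by RK2.

We now sum (22) over the modes in the band. The spacing $2\pi/T$ turns the sum into an integral. Adding (23) and using (14), we find for either sign of $\mathcal D_s$

$$
\sum_{\rm modes}\frac1{\tau\sigma^{2l+1}}\simeq\frac{2\Omega}{l+1}\,C_l\int_0^RW\hat\varpi g^2dr .\tag{24}
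$$

The right-hand side does not depend on $\Gamma_1$.

In the weak-field limit, $g\to r^{l-1}$ and $\hat\varpi\to1$, and all frequencies tend to $\Omega(l-1)(l+2)/(l+1)$. Equation (24) becomes

$$
\sum_{\rm modes}\frac1\tau=32\pi\,\Omega^{2l+2}\frac{(l-1)^{2l}}{[(2l+1)!!]^2}\Big(\frac{l+2}{l+1}\Big)^{2l+2}\int_0^R\epsilon\,r^{2l+2}dr .
$$

This is exactly the rate of Lindblom et al. (1998), which checks the sign and normalization of (22). In the relativistic star, that rate is shared among many modes.

### 3.2 Soft models

If $\mathcal D_s>0$, the axial equations have no discrete mode and $Z=0$. The whole sum (24) is then carried by the $\Phi(\hat\varpi_c)/\pi\propto\Omega^{-1}$ modes in the band.

The lowest overtones need separate treatment, because their critical layer reaches the surface. Put $z_0=R-r_0$ and $L^2=\alpha b^2/(c_l\hat\varpi'z)$, so that $L$ is a constant of order $\Omega$. Equations (6) and (19) give

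$$
L^2\big[zv_{zz}+(n+1)v_z\big]+(z_0-z)v=-\frac{\alpha\,y(R)}{\hat\varpi'} .
$$

The homogeneous problem has the Laguerre eigenfunctions

$$
v_j=e^{-z/L}L_j^{(n)}(2z/L),\qquad z_0=(2j+n+1)L,\qquad j=0,1,\dots
$$

Let $\alpha_j$ be the corresponding values of $\alpha$, and write $W\simeq W_sz^n$. Near $\alpha_j$, the eigenfunction expansion of $v$ gives $\int Wv\,dr\simeq m_j\,y(R)/(\alpha-\alpha_j)$, where

$$
m_j=\hat\varpi_sW_s\frac{\big(\int_0^\infty z^nv_j\,dz\big)^2}{\int_0^\infty z^nv_j^2\,dz}=\hat\varpi_sW_s(2L)^{n+1}\frac{\Gamma(j+n+1)}{j!}.
$$

The right-hand side of (21) is thus replaced by $m_j/(\alpha-\alpha_j)$. It follows that

$$
\frac1{\tau_j}\simeq\frac{2\Omega}{l+1}\,C_l\,\sigma^{2l+1}\frac{a^2m_j}{\mathcal D_s^2}\ \propto\ \Omega^{2l+3+n}.
$$

This provides a second check. Near the edge $\Phi=\pi z_0/(2L)$, and (22) gives the same expression with $\Gamma(j+n+1)/j!$ replaced by $[j+(n+1)/2]^n$. The two agree for large $j$.

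We can now locate the fastest mode. The function $\mathcal T=\Omega^2T$ is independent of $\Omega$. By (18) and the edge formula for $\Phi$, it is bounded away from zero. Part (iii) of the proposition then shows that (22) has its maximum in the interior of the band. Below the band there is no critical layer, so the short wave does not source $y$ at this order. Hence

$$
\boxed{\ \frac1{\tau_{\min}}\simeq2\pi C_l\,\Omega^{2l+3}\max_{\hat\varpi_c<\alpha<\hat\varpi_s}\Big(l-\frac{2\alpha}{l+1}\Big)^{2l+1}\frac{\rho(\alpha)}{\mathcal T(\alpha)} .\ }\tag{25}
$$

The maximum is finite and positive. For $l=2$ we have $C_2=4/225$ and $\tau_{\min}\propto P^7$. The fastest mode has a number of radial nodes proportional to $1/\Omega$. Its growth rate exceeds that of the nodeless mode by a factor proportional to $\Omega^{-n}$.

These modes are compatible with the decay seen by RK2. The response at $r_0$ to an external field $y\sim r^{l-1}$ is $a/(\mathcal D-\beta\tan\Psi)$. For $\operatorname{Im}\sigma\gg1/T$ we have $\tan\Psi\to i$, and this becomes the response of Kojima's equation. The axial equations thus describe the evolution until the short wave returns from the surface.

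During that stage, the edge $\rho\propto(\hat\varpi_s-\alpha)^n$ contributes a signal at the surface frequency that decays as $t^{-n-1}$. For $n=1$, RK1 observed a $t^{-2}$ decay at just this frequency.

### 3.3 Realistic models

In a star with a dilute envelope, $\mathcal D$ may have a zero at which $\beta$ is very small. The derivative of the arctangent should then be kept. This replaces $T$ in (22) by

$$
T+\frac{l+1}{\Omega}\,\frac{d}{d\alpha}\arctan\frac{\mathcal D}{\beta}.
$$

If the second term dominates, a mode at the zero of $\mathcal D$ has the rate (23), with $Z=a^2/\mathcal D'$. The zero-step solution of Lockitch et al. (2004) therefore acts as a single r-mode while its width $\beta/\mathcal D'$ is smaller than the overtone spacing in $\alpha$. At sufficiently slow rotation the spacing is the smaller of the two, and (22) takes over.

Dissipation of the short wave is also easily included. If the wave loses a small fraction $\Delta$ of its energy per round trip, then $\Psi\to\Psi+i\Delta/4$. The mode grows only if

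$$
\Delta<4\pi C_l\,\sigma^{2l+1}\rho(\alpha).
$$

Our expansion requires $\Omega\ll N$ and many overtones in the band, so it does not cover millisecond pulsars. It also assumes stratification up to the surface. A barotropic outer layer (Andersson & Gittins 2023) or a solid crust would need a separate analysis.

## 4 Summary

We have derived the dispersion relation (21) for the $l=m$ r-modes of slowly rotating stratified stars. It includes buoyancy, the metric perturbation and the radiation reaction, and it does not require weak frame dragging.

The stars for which RK2 found no r-mode are unstable once the polar coupling is included. Their shortest growth time is proportional to $P^{2l+3}$ and is given by (25). The extra power of $P$ arises because the driving, whose total is fixed by (24), is divided among a number of overtones proportional to $P$.

The nodeless mode is not the most unstable one. Slow-rotation estimates of the gravitational-wave driving should therefore include the overtones. A rigorous control of the remainders, including the coupling to high-order g-modes, remains open.
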